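\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\F}{\mathbb{F}_q}

\title{Hamiltonian cycles in leapfrog extensions, and a short proof of a partial solution of Barnette's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagheri, Feder, Fleischner and Subi proved that the leapfrog extension of a cyclically $4$-edge-connected bipartite cubic plane graph is hamiltonian. We give a short, self-contained proof. Their case analysis of separating triangles is replaced by a single count of pairs of flows over a large finite field. The same count yields their results on (quasi) spanning trees of faces, and the theorem of Payan and Sakarovitch for cubic graphs of order $2$ modulo $4$.

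\medskip\noindent
{\bf Keywords:} Barnette's Conjecture; hamiltonian cycle; leapfrog extension; spanning tree of faces; flow.
\end{abstract}

\section{Introduction and Preliminary Discussion}

Tait~\cite{Tait} believed that all $3$-connected cubic planar graphs are hamiltonian. Tutte~\cite{Tutte} found a counterexample in $1946$, and in $1969$ Barnette asked for the bipartite case.

\medskip\noindent
{\bf Barnette's Conjecture}~\cite{Barnette}
{\it A cubic planar graph is hamiltonian if it is bipartite and $3$-connected.}

\medskip
Goodey~\cite{Goodey} settled the case in which no face has more than six sides. Building on~\cite{FS}, Bagheri, Feder, Fleischner and Subi~\cite{BFFS} obtained a partial solution in which the face sizes are unbounded (Theorem~\ref{A} below). A proof of the whole conjecture was given by OpenAI~\cite{OpenAI} in September $2026$, and Li~\cite{Li} has written a combinatorial version of it. Our purpose is to show that Theorem~\ref{A} has a much shorter proof than either of these sources provides.

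Graphs are finite and, except for graphs obtained by contracting a $2$-factor, simple. We identify the faces of a plane graph $G$ with the vertices of its dual $G^*$. A cycle of a plane graph is {\sf separating} if there are vertices on both sides of it.

\begin{definition}
A $3$-connected cubic graph is {\sf cyclically $4$-edge-connected} if no two of its cycles can be separated by deleting three edges.
\end{definition}

The dual of a triangulation $H$ with at least four vertices is a $3$-connected cubic graph of order $2|V(H)|-4$. Its minimal edge cuts are the cycles of $H$. Hence it is cyclically $4$-edge-connected precisely when $H$ has no separating triangle.

\begin{definition}
For a $2$-connected plane graph $G$, let $G^+$ be the triangulation obtained by placing a new vertex in every face and joining it to all vertices of that face. The {\sf leapfrog extension} of $G$ is $Lf(G)=(G^+)^*$. Equivalently, $Lf(G)$ arises from $G^*$ by truncating all vertices.
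\end{definition}

\begin{definition}
Let $H$ be a $2$-connected plane graph, let $\mathcal T$ be a set of edge-disjoint bounded faces covering $V(H)$, and let $U\subseteq V(H)$. Suppose that the incidence graph between $U$ and $\mathcal T$ is a tree, and that each $z\notin U$ lies on $\deg(z)/2$ members of $\mathcal T$. Then $\mathcal T$ is a {\sf quasi spanning tree of faces}, and the vertices outside $U$ are its {\sf quasi vertices}. If there are none, $\mathcal T$ is a {\sf spanning tree of faces}.
\end{definition}

Here are the two known results closest to this paper. Both are proved below, and neither is assumed.

\begin{oldtheorem}[{\cite[Corollary 10]{BFFS}}]\label{A}
$Lf(G)$ is hamiltonian for every cyclically $4$-edge-connected bipartite cubic plane graph $G$.
\end{oldtheorem}

\begin{oldtheorem}[\cite{PS}]\label{B}
Every cyclically $4$-edge-connected cubic graph of order $n\equiv2\pmod 4$ can be turned into a tree by deleting an independent set of vertices.
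\end{oldtheorem}

The proof of Theorem~\ref{A} in~\cite{BFFS} contracts the faces of $G^*$ one at a time. It rests on two long case analyses of the separating triangles that can appear. The route through Barnette's Conjecture gives a far stronger result, but in the form of~\cite{Li} it needs a $2$-factor in an auxiliary graph, two sign-reversing involutions whose signs are controlled by Euler's formula, and a tree--cotree construction. For $n\equiv2\pmod4$ one can also start from Theorem~\ref{B} (see~\cite{FHM,BFFS}), which then carries all the difficulty. Theorem~\ref{B} can in turn be derived from the theory of maximum genus~\cite{NSS}.

Our key statement, Theorem~\ref{key}, is in substance a weak form of Nebesk\'y's criterion for upper embeddability~\cite{Nebesky}, translated as in~\cite{NSS}. Our contribution is its proof by counting, which we have not found in the literature, and the observation that it handles both parities of Theorem~\ref{A}. Several ingredients are borrowed. Expressing matroid parity by alternating forms is due to Lov\'asz~\cite{Lovasz}, and matroid parity was applied to graphs of maximum degree three in~\cite{UKG}. The double count in Claim~\ref{c2} is familiar from work on average kernel sizes; see~\cite{RV}. Correcting the parity at a quadrilateral is the idea of~\cite{BFFS}.

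The proof of Theorem~\ref{A} ends with Theorem~\ref{main}. The statements after it recover the other hamiltonicity results of~\cite{BFFS}. The contraction theorem of that paper is neither needed nor reproved.

\section{Hamiltonian cycle from counting pairs of flows}

We fix the following notation.

\medskip\noindent
{\it For a graph $X$, $t(X)$ is the number of vertices of degree $3$ in $X$, and $k(X)$ is the number of components. We call $X$ {\sf bridgeless} if it has neither bridges nor isolated vertices. A {\sf good set} in $X$ is an independent set $S$ of vertices of degree $3$ such that $X-S$ is a tree.}

\medskip
Hamiltonian cycles will come from the following classical observation (cf.~\cite{Stein}).

\begin{proposition}\label{disc}
Let $\Gamma$ be a $3$-connected cubic plane graph, and let $W$ be a set of faces which covers $V(\Gamma)$ and induces a tree in $\Gamma^*$. Then $\Gamma$ is hamiltonian, and $\Gamma^*-W$ is a tree as well.
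\end{proposition}

\begin{proof}
We work on the sphere. Two faces of $\Gamma$ are disjoint or meet in exactly one edge. So $W$ can be ordered in such a way that each face after the first meets the union of the earlier ones in a single edge. By induction, each of these unions is a closed disc with all its vertices on the boundary. The boundary of the last disc is a hamiltonian cycle. The edges on its other side are non-crossing chords, so the faces on that side also induce a tree.
\end{proof}

The next theorem does the main work. It does not involve planarity.

\begin{theorem}\label{key}
Let $G$ be a connected graph with all degrees equal to $2$ or $3$, and with $t(G)\equiv2\pmod4$. Suppose that
\begin{equation}\label{star}
t(X)+4k(X)\le t(G)+4\qquad\text{for every bridgeless subgraph $X$ of $G$.}\tag{$*$}
\end{equation}
Then $G$ has a good set.
\end{theorem}

Note that \eqref{star} is automatic when $k(X)\le1$.

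\medskip
\begin{proof}
Write $G=(V,E)$, let $V_3$ be the set of vertices of degree $3$, and fix a prime $q>4^{|E|}$. Orient the edges arbitrarily. A {\sf flow} is a map $E\to\F$ whose inflow equals its outflow at every vertex. On a connected graph $X$ with degrees $2$ and $3$, the flows form a space of dimension $|E(X)|-|V(X)|+1=t(X)/2+1$. In particular, the flow space $Z$ of $G$ has even dimension $2m=t(G)/2+1$.

For each $v\in V_3$ choose two edges $e_v,e'_v$ at $v$, and define an alternating form on $Z$ by
$$\omega_v(\varphi,\psi)=\varphi(e_v)\psi(e'_v)-\varphi(e'_v)\psi(e_v).$$
Call $(\varphi,\psi)\in Z^2$ {\sf flat} if $\omega_v(\varphi,\psi)=0$ for all $v\in V_3$. Let $N$ be the number of flat pairs.

\begin{claim}\label{c1}
$N<q^{2m+2}$.
\end{claim}

Regard a flat pair as a flow $f=(\varphi,\psi)$ with values in $\F^2$. Let $X$ be the subgraph formed by the edges on which $f\neq0$. Since $f$ is a flow on $X$, this subgraph is bridgeless. At $v\in V_3$ the vectors $f(e_v)$ and $f(e'_v)$ are linearly dependent, and the value on the third edge is a combination of them. At a vertex of degree $2$ the two values agree up to sign. Thus the values at any vertex lie on one line through the origin. As $f$ is nowhere zero on $X$, this line is the same throughout each component of $X$.

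On each component, $f$ is therefore specified by one of the $q+1$ lines and a scalar flow. By \eqref{star}, the number of flat pairs with a given $X$ is at most
$$(q+1)^{k(X)}\,q^{t(X)/2+k(X)}\ \le\ 2^{|E|}q^{t(X)/2+2k(X)}\ \le\ 2^{|E|}q^{t(G)/2+2}\ =\ 2^{|E|}q^{2m+1}.$$
There are at most $2^{|E|}$ choices for $X$, so $N\le4^{|E|}q^{2m+1}<q^{2m+2}$.

\begin{claim}\label{c2}
For some $x\in\F^{V_3}$ the form $\omega_x=\sum_v x_v\omega_v$ is nondegenerate.
\end{claim}

For $\varphi\in Z$, let $\rho(\varphi)$ be the rank of the linear map $\psi\mapsto(\omega_v(\varphi,\psi))_{v\in V_3}$. Exactly $q^{2m-\rho(\varphi)}$ flows $\psi$ form a flat pair with $\varphi$. On the other hand, $\varphi$ lies in the kernel of $\omega_x$ if and only if $x$ is orthogonal to the image of this map. This holds for a fraction $q^{-\rho(\varphi)}$ of all $x$. The average size of the kernel of $\omega_x$ is thus
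$$\sum_{\varphi\in Z}q^{-\rho(\varphi)}=\frac{N}{q^{2m}}<q^2 .$$
So some $\omega_x$ has rank at least $2m-1$. An alternating form has even rank, and Claim~\ref{c2} follows.

\medskip
Take such an $x$. In a suitable basis of the dual space, $\omega_x=\sum_{i=1}^m\xi_i\wedge\eta_i$. Its $m$-th exterior power is $m!\,\xi_1\wedge\eta_1\wedge\dots\wedge\xi_m\wedge\eta_m$, which is nonzero because $q>m$. Now expand the same power from $\omega_x=\sum x_v\omega_v$, using $\omega_v\wedge\omega_v=0$. We find a set $S\subseteq V_3$ of size $m$ with $\bigwedge_{v\in S}\omega_v\ne0$. This says that the $2m$ functionals $\varphi\mapsto\varphi(e_v)$ and $\varphi\mapsto\varphi(e'_v)$, $v\in S$, form a basis of the dual space. A cycle in $G-S$ would carry a nonzero flow on which they all vanish. Hence $G-S$ is a forest.

If $s$ edges have both ends in $S$, this forest has $|V|-m$ vertices and
$$|E|-3m+s=(|V|-m-1)+s$$
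edges. Therefore $s=0$ and $G-S$ is a tree.
\end{proof}

Cyclic connectivity enters only through the next lemma.

\begin{lemma}\label{cuts}
Let $G$ be a cyclically $4$-edge-connected cubic graph of order $n$.
\begin{description}
\item[$(i)$] If $Y\subseteq V(G)$, $|Y|\le n-2$, and $G[Y]$ contains a cycle, then at least four edges leave $Y$.
\item[$(ii)$] A connected bridgeless subgraph missing at least two vertices of $G$ has at least four vertices of degree $2$. Hence $t(X)+4k(X)\le n$ for every bridgeless subgraph $X$ with $k(X)\ge2$.
\end{description}
\end{lemma}

\begin{proof}
If $G-Y$ contains a cycle, $(i)$ holds by definition. Otherwise $G-Y$ is a forest on $s\ge2$ vertices, and at least $3s-2(s-1)\ge4$ edges leave it. For $(ii)$, the edges leaving the vertex set of the subgraph start at distinct vertices of degree $2$ in the subgraph. Apply this to each component of $X$.
\end{proof}

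Theorem~\ref{key} and Lemma~\ref{cuts}$(ii)$ immediately give Theorem~\ref{B}:

\begin{proposition}\label{odd}
A cyclically $4$-edge-connected cubic graph of order $n\equiv2\pmod4$ has a good set.
\end{proposition}

Lemma~\ref{cuts}$(ii)$ is stronger than \eqref{star} requires, and the surplus takes care of the other parity.

\begin{proposition}\label{even}
Let $G$ be a cyclically $4$-edge-connected cubic plane graph of order $n\equiv0\pmod4$, with a quadrilateral face $Q=abcda$. Let $z$ be the vertex of $G^+$ in $Q$, and let $G'$ be the subgraph of $G^+$ induced by $(V(G)\setminus\{a,c\})\cup\{z\}$. Then $G'$ has a good set, and for every good set $S$ of $G'$ the set $S\cup\{a,c\}$ is independent in $G$.
\end{proposition}

\begin{proof}
Since $G\ne K_4$, we have $n\ge8$. The cycle $Q$ has no chord, and no two of its vertices have a common neighbor outside $Q$. Otherwise some set of four or five vertices would violate Lemma~\ref{cuts}$(i)$. So $a,b,c,d$ have four distinct neighbors $a',b',c',d'$ outside $Q$. Every component of $G-V(Q)$ receives at least three of the four edges leaving $Q$. Hence there is only one component, and $G'$ is connected.

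In $G'$ the vertices $z,b,d,a',c'$ have degree $2$ and all others have degree $3$. Thus $t(G')=n-6\equiv2\pmod4$.

Let $X$ be a bridgeless subgraph of $G'$ with $k(X)\ge2$. Then $\widehat X=(X-z)\cup Q$ is a bridgeless subgraph of $G$. If $X$ contains the path $b'bzdd'$, then $k(\widehat X)=k(X)$ and $t(\widehat X)=t(X)+2$. If not, $X$ avoids $b,z,d$, so $k(\widehat X)=k(X)+1$ and $t(\widehat X)=t(X)$. In both cases Lemma~\ref{cuts}$(ii)$ gives
$$t(X)+4k(X)\ \le\ t(\widehat X)+4k(\widehat X)-2\ \le\ n-2\ =\ t(G')+4 .$$
By Theorem~\ref{key}, $G'$ has a good set. A good set avoids $z,b,d,a',c'$, so it stays independent in $G$ when $a$ and $c$ are added.
\end{proof}

We can now prove Theorem~\ref{A}.

\begin{theorem}\label{main}
Let $G$ be a cyclically $4$-edge-connected cubic plane graph of order $n$. If $n\equiv2\pmod4$, or if $G$ has a quadrilateral face, then $Lf(G)$ is hamiltonian. In particular, $Lf(G)$ is hamiltonian whenever $G$ is bipartite.
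\end{theorem}

\begin{proof}
According to the residue of $n$, let $T$ be the tree $G-S$ from Proposition~\ref{odd} or the tree $G'-S$ from Proposition~\ref{even}. Then $T$ is an induced subgraph of $G^+$ and contains an end of every edge of $G$. Every face of $G^+$ has an edge of $G$ on its boundary, and so meets $T$. Hence Proposition~\ref{disc} applies to $\Gamma=Lf(G)$ and $W=V(T)$. Finally, Euler's formula gives $G$ a face with at most five sides, which is a quadrilateral if $G$ is bipartite.
\end{proof}

Theorem~8 of~\cite{BFFS} expresses the same result in terms of face colors.

\begin{corollary}
Let $\Gamma$ be a bipartite cubic plane graph whose faces are properly colored with $1,2,3$. Suppose that all faces of colors $1$ and $2$ are hexagons, and that contracting the faces of color $3$ yields a $4$-connected graph $H$. Then $\Gamma$ is hamiltonian.
\end{corollary}

\begin{proof}
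All faces of $H$ are triangles, so a loop or a digon in $H$ would be separating. Hence $H$ is a simple triangulation without separating triangles. Its dual is cyclically $4$-edge-connected, and the colors $1$ and $2$ form a bipartition of it. Since $\Gamma$ is the truncation of $H$, we have $\Gamma=Lf(H^*)$.
\end{proof}

We turn to the further results of~\cite{BFFS}. The trees of faces constructed there are found on the other side of our hamiltonian cycle.

\begin{proposition}\label{faces}
Let $H$ be a plane triangulation with at least four vertices, and let $G=H^*$.
\begin{description}
\item[$(i)$] If $S$ is a good set in $G$, then the incidence graph between $V(H)$ and $S$ is a tree, and $H$ has a spanning tree of faces.
\item[$(ii)$] If $H$ is $4$-connected, has even order, and has a vertex $z$ of degree $4$, then $H$ has a quasi spanning tree of faces whose only quasi vertex is $z$.
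\end{description}
In particular, every $4$-connected eulerian triangulation has a quasi spanning tree of faces.
\end{proposition}

\begin{proof}
The vertices of $G^+$ are the faces and the vertices of $H$. As in the proof of Theorem~\ref{main}, Proposition~\ref{disc} shows that $G^+-V(T)$ is a tree, where $T=G-S$ in $(i)$ and $T=G'-S$ in $(ii)$. In $(i)$ this tree is the incidence graph between $V(H)$ and $\mathcal T=S$. In $(ii)$ it is the incidence graph between $V(H)\setminus\{z\}$ and $\mathcal T=S\cup\{a,c\}$, and $z$ lies on exactly two members of $\mathcal T$. The faces in $\mathcal T$ are edge-disjoint because $\mathcal T$ is independent in $G$.

It remains to keep the outer face $r$ out of $\mathcal T$. In $(ii)$, label $Q$ so that $r\notin\{a,c\}$. If $r\in S$, we use an exchange which also occurs in~\cite{KM}. The three paths in $T$ between the neighbors of $r$ have a unique common vertex $y$. It has degree $3$ in $T+r$, and $T+r-y$ is a tree. So $(S\setminus\{r\})\cup\{y\}$ is again a good set.

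The last assertion follows from $(i)$ and Proposition~\ref{odd} when the order is odd. For even order it follows from $(ii)$, since an eulerian triangulation on at least four vertices has a vertex of degree $4$.
\end{proof}

Separating triangles can be admitted too. The interiors of two triangles in a simple plane graph are nested or disjoint. The {\sf direct successors} of a triangle $\Delta$ are the maximal separating triangles lying inside $\Delta$ and different from it.

\begin{proposition}\label{succ}
Let $H$ be a plane triangulation of odd order in which every triangle, including the outer one, has at most two direct successors. Then $H$ has a spanning tree of faces.
\end{proposition}

\begin{proof}
We may assume $|V(H)|\ge5$. Let $G=H^*$, and let $r$ be the outer face of $H$. By Theorem~\ref{key} and Proposition~\ref{faces}, it suffices to verify \eqref{star}. Fix a bridgeless subgraph $X$ of $G$.

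Consider a triangle $\Delta$ with at least one vertex inside, and let $L\subseteq V(G)$ be the set of faces inside it. Exactly three edges of $G$ leave $L$, and the number $j(L)$ of those belonging to $X$ is $0$, $2$ or $3$. Let $w(L)$ count the vertices of $L$ which do not have degree $3$ in $X$, including those outside $X$. Let $g(L)$ be $w(L)$ minus four times the number of components of $X$ contained in $L$.

\begin{claim}\label{c3}
$g(L)\ge-1,\ 1,\ 0$ for $j(L)=0,\ 2,\ 3$, respectively.
\end{claim}

Summing degrees over $L$, in $G$ and in $X$, shows that $|L|$ is odd and that $g(L)$ is odd when $j(L)$ is even. So it is enough to prove $g(L)\ge-2$ if $j(L)=0$, and $g(L)\ge0$ otherwise. We use induction on $|L|$.

Let $L_i$ be the (at most two) sets belonging to the direct successors of $\Delta$. Contract each $L_i$ to a vertex $\ell_i$, and $V(G)\setminus L$ to a vertex $o$. The resulting graph $P$ is dual to a triangulation with at least four vertices and no separating triangle, so Lemma~\ref{cuts} applies to it. The surviving edges of $X$ form a bridgeless subgraph $X'$ of $P$. At most one component of $X$ crosses any $3$-edge cut, so the contraction merges no two components of $X'$.

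Let $k'$ count the components of $X'$ avoiding $o$, let $w'$ count the vertices of $P-o$ not of degree $3$ in $X'$, and let $h\le2$ count the $\ell_i$ outside $X'$. The vertex $\ell_i$ contributes $1$ to $w'$ if $j(L_i)\neq3$, and $0$ otherwise. Replacing this contribution by $g(L_i)$ and using the induction hypothesis, we get
$$g(L)\ge w'-4k'-2h .$$
If a component of $X'$ misses only $o$, then $j(L)=h=0$, $k'=1$ and $w'\ge3$, and we are done. Otherwise Lemma~\ref{cuts}$(ii)$ gives $w'\ge4k'+h+p$. Here $p$ counts the vertices of degree $2$, other than $o$, in the component through $o$, with $p=0$ if $o\notin X'$. Thus $g(L)\ge p-h$, which suffices if $j(L)=0$ or $h=0$. In the remaining case the component through $o$ exists and misses a vertex. At least three edges leave it, so $p\ge2\ge h$. This proves Claim~\ref{c3}.

Now take $L=V(G)\setminus\{r\}$. If $r\notin X$, then $t(G)-t(X)=w(L)+1\ge4k(X)$. If $r\in X$, then $t(G)-t(X)\ge w(L)\ge4(k(X)-1)$. Hence \eqref{star} holds.
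\end{proof}

The three cases of our last theorem cover Proposition~3, Proposition~6 and Theorem~11 of~\cite{BFFS}, respectively.

\begin{theorem}
Let $\Gamma$ be a $3$-connected cubic plane graph with a $2$-factor $\mathcal Q$ consisting of face boundaries, all other faces being quadrilaterals or hexagons. Let $H=\Gamma/\mathcal Q$ have a triangular outer face, and assume one of the following.
\begin{description}
\item[$(i)$] $H$ has odd order and no separating digon, and each triangle has at most two direct successors.
\item[$(ii)$] $H$ is $4$-connected, has even order, and has a vertex of degree $4$.
\item[$(iii)$] Every triangle of $H$ has an even number of vertices inside.
\end{description}
Then $H$ has a quasi spanning tree of triangular faces, without quasi vertices in cases $(i)$ and $(iii)$, and $\Gamma$ is hamiltonian.
\end{theorem}

\begin{proof}
The graph $H$ is loopless, and its faces are digons and triangles. It has no separating digon; this needs an argument only in case $(iii)$. Suppose that $D$ is a separating digon on $u,v$, with $s$ vertices inside. On each side of $D$ there is a triangular face containing $u$ and $v$, so they have common neighbors $y$ inside and $y'$ outside $D$. The path $uyv$ splits $D$ into two triangles, so $s$ is odd. The path $uy'v$ and the edges of $D$ form two triangles whose interiors differ by that of $D$, so $s$ is even, a contradiction.

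Merging parallel edges therefore gives a simple triangulation $H_0$ with the same triangular faces. Case $(i)$ is Proposition~\ref{succ} for $H_0$. Case $(ii)$ is Proposition~\ref{faces}$(ii)$, because a vertex of degree $4$ in a $4$-connected graph lies on no digon.

In case $(iii)$ we use induction on the order of $H_0$. If $H_0$ has no separating triangle, Proposition~\ref{succ} applies. Otherwise let $\Delta$ be an innermost separating triangle, and let $H_1$ consist of $\Delta$ and its interior. Then $H_1$ has odd order and no separating triangle. By induction, deleting the interior of $\Delta$ from $H_0$ leaves a triangulation with a spanning tree of faces $\mathcal T$.

If $\Delta\in\mathcal T$, replace it by a spanning tree of faces of $H_1$. If $\Delta\notin\mathcal T$, let $r$ be the outer face of $H_1$. We have $t(H_1^*-r)=|V(H_1^*)|-4$, so Lemma~\ref{cuts}$(ii)$ and Theorem~\ref{key} give a good set $S$ in $H_1^*-r$. Then $S\cup\{r\}$ is good in $H_1^*$. By Proposition~\ref{faces}$(i)$, the incidence graph between $V(H_1)$ and $S$ consists of three trees, each containing one vertex of $\Delta$. Hence $\mathcal T\cup S$ is a spanning tree of faces of $H_0$.

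Finally, let $\mathcal T$ be the (quasi) spanning tree of faces found in $H$, and let $U$ be the set of vertices which are not quasi vertices. The faces of $\Gamma$ corresponding to $U\cup\mathcal T$ induce in $\Gamma^*$ the incidence graph between $U$ and $\mathcal T$, which is a tree. They cover $V(\Gamma)$, since every edge at a quasi vertex lies on a member of $\mathcal T$. By Proposition~\ref{disc}, $\Gamma$ is hamiltonian.
\end{proof}

\end{document}
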